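\documentclass[12pt, reqno]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newenvironment{prf}{\medskip\noindent {\em Proof.}}{\hfill $\square$ \\}
\newenvironment{rmk}{\medskip\noindent {\bf Remark.}}{\hfill \mbox{} \\}

\newcommand{\R}{\mathbb R}
\newcommand{\bg}{\overline g}
\newcommand{\tg}{\tilde g}
\newcommand{\bM}{\overline M}
\newcommand{\E}{\mathcal E}
\newcommand{\del}{\partial}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{On the Absence of Scalar Hair in the AdS Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An anti-de Sitter vacuum of the Einstein-scalar equations with positive
energy is shown to carry no solitons. This holds in all dimensions, with no
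spatial symmetry or spin assumption. The same identity proves the
anti-de Sitter case of Hertog's no-hair conjecture for black holes.
\end{abstract}

\noindent
{\bf MR(2020) Subject Classification} 53, 83

\bigskip
In supergravity a negative cosmological constant arises as a critical value
of the potential of some scalar fields. These form a map $\phi$ from a
spacetime $(N,\bg)$ of dimension $n+1\geq 4$ to a connected Riemannian
manifold $Y$. We write the Lagrangian as $R-|d\phi|^2+n(n-1)U(\phi)$, so the
smooth function $U$ is a {\em negative} multiple of the usual potential.
The field equations are
\begin{align}
\Ric(\bg)&=\langle d\phi,d\phi\rangle-nU(\phi)\,\bg, \label{f1}\\
\Box\phi&=-\tfrac12 n(n-1)\nabla U. \label{f2}
\end{align}
We fix a {\em vacuum}, that is a critical point $\phi_0$ of $U$ with
$U(\phi_0)=1$. Then $\phi\equiv\phi_0$ is a solution together with the
anti-de Sitter metric
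$$\frac{\tg_0}{\sin^2z},\qquad \tg_0=-dt^2+dz^2+\cos^2z\,h_0,\qquad
0<z\leq \frac\pi2,$$
where $h_0$ is the round metric on $S^{n-1}$.

Without scalar fields this is the only static solution with this conformal
infinity and no horizon. That was shown by Boucher-Gibbons-Horowitz \cite{BGH}
for $n=3$, and by Wang \cite{Wang} and Qing \cite{Qing} when $n\leq 7$ or the
manifold is spin. With scalar fields the answer depends on $U$. The classical
no-hair arguments need a sign or convexity condition on the potential
\cite{TMN, SG}. Such conditions fail in supergravity, where the vacuum is
usually a maximum or a saddle, and for some potentials with a maximum hairy
solutions have been found numerically \cite{TMN, Her}. On the basis of such
computations Hertog \cite{Her} conjectured that static spherical black holes
have no scalar hair as long as the theory satisfies the positive energy
theorem, with boundary conditions invariant under the anti-de Sitter group.
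We prove this conjecture for anti-de Sitter vacua. Our main result is its
counterpart for solutions without horizon, where we need no spatial symmetry
at all.

We first describe the solutions to be considered.

\begin{defin}\label{sol}
A smooth solution of (\ref{f1}) (\ref{f2}) on $N=\R\times M$ is called a
soliton if it satisfies:
\begin{enumerate}
\item $\xi=\del/\del t$ is timelike and preserves $\bg$ and $\phi$, and the
slices $\{t\}\times M$ are spacelike,
\item $M$ is the interior of a compact connected manifold $\bM$ with
boundary $S^{n-1}$,
\item in a collar $[0,z_0)\times S^{n-1}$ we have $\bg=Z^{-2}\tg$ with
$Z=e^{-\sigma}\sin z$ and
\begin{equation}\label{asp}
\tg=\tg_0+z^n\tau+o(z^n),\qquad \sigma=o(z^{n-2}),\qquad
\phi-\phi_0=o(z^{n/2-1}).
\end{equation}
Here all terms are independent of $t$, and $\tau$ is a trace-free symmetric
2-tensor on $(\R\times S^{n-1},-dt^2+h_0)$. The estimates persist under any
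number of derivatives $z\del_z$ and derivatives along $S^{n-1}$.
\end{enumerate}
\end{defin}

The function $\mu=\tau(\del_t,\del_t)=\tr_{h_0}\tau$ is the {\em mass aspect}.
The standard, or {\em Dirichlet}, boundary condition for the scalars is
\begin{equation}\label{dir}
\phi-\phi_0=o(z^{n/2}).
\end{equation}
In this case (\ref{asp}) with $\sigma=0$ is the usual Fefferman-Graham
expansion, for the defining function $2\tan(z/2)$. The factor $e^{-\sigma}$
leaves room for the back-reaction of scalars that decay more slowly.

We use positivity of energy only in a very weak form. Let $\phi(r)$ be smooth,
constant near $r=0$ and equal to $\phi_0$ for large $r$. It forms
time-symmetric initial data on $\R^n$ with the metric $F^{-1}dr^2+r^2h_0$ if
$F>0$ and
\begin{equation}\label{con}
rF'+\Big(n-2+\frac{r^2|\phi'|^2}{n-1}\Big)F=n-2+nr^2U(\phi),\qquad F(0)=1.
\end{equation}
For large $r$ we then have $F=1+r^2-2mr^{2-n}$. We say that the vacuum has
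{\em positive energy} if $m\geq 0$ for all such data. Boucher \cite{Bou} and
Townsend \cite{Tow} derived the positive energy theorem for general data from
a relation $U=W^2-\frac{n-1}{n}|\nabla W|^2$. We relax this as follows.

\begin{defin}\label{sup}
A superpotential is a locally Lipschitz function $W\geq 1$ on $Y$ such that
$W(\phi_0)=1$, $W^2\geq U$ and
$$|\nabla W|\leq \Gamma:=\Big(\frac{n}{n-1}(W^2-U)\Big)^{1/2}
\quad\text{almost everywhere.}$$
\end{defin}

As $\Gamma$ is continuous, $|d(W\circ\phi)(v)|\leq \Gamma|d\phi(v)|$
whenever the left side exists. For example, the Klein-Gordon field with any
mass above the Breitenlohner-Freedman bound has the superpotential
$W^2=1+\frac{n}{2(n-1)}\phi^2$.

Our method comes from Wang \cite{Wang}. For a static vacuum $-V^2dt^2+g$ he
integrates the identity $\dv(T(\nabla V))=V|T|^2$, where $T$ is the trace-free
Ricci tensor of $g$, and recognizes the flux at infinity as a negative multiple
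of the mass. So the field equations bound the mass from {\em above} by zero,
while the positive mass theorem bounds it from below. With scalar fields $T$
is not divergence free and this identity loses its sign. We replace it by one
along light rays. Let $L=\nabla w$ be a null gradient with $\bg(\xi,L)=1$, and
let $\theta=\dv L\neq 0$ be its expansion and $\hat\chi$ its shear. By
(\ref{f1}), the Killing equation and the Raychaudhuri equation,
$$\dv(D_L\xi)=-nU,\qquad
L\theta=-\frac{\theta^2}{n-1}-|\hat\chi|^2-|L\phi|^2 .$$
Writing $W$ for $W\circ\phi$, we obtain
\begin{equation}\label{id}
\dv\Big(D_L\xi+\frac{(n-1)W^2}{\theta}L\Big)=\E,
\end{equation}
where
\begin{equation}\label{sq}
\begin{split}
\frac{\E}{n-1}&=\Gamma^2+\frac{2W\,LW}{\theta}
+\frac{W^2}{\theta^2}\big(|L\phi|^2+|\hat\chi|^2\big)\\
&\geq\Big(\Gamma-\frac{W|L\phi|}{|\theta|}\Big)^2
+\frac{W^2}{\theta^2}|\hat\chi|^2 .
\end{split}
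\end{equation}
The flux at infinity will again be controlled by minus the mass. For
$W\equiv 1$ the field $L/\theta$ is the one behind the Heintze-Karcher
inequalities of Brendle \cite{Bre} and Wang-Wang-Zhang \cite{WWZ}, and
Harvie-Wang \cite{HW} have used such an inequality to bound the mass of static
vacuum black holes. The weight $W^2$ is what absorbs the potential. Our main
result is

\begin{thm}\label{main}
Let $(N,\bg,\phi)$ be a soliton of dimension $n+1\geq 4$. If either
\begin{enumerate}
\item the vacuum has positive energy and $\phi$ satisfies the Dirichlet
condition (\ref{dir}), or
\item there is a superpotential for which
\begin{equation}\label{bc}
|d\phi|^2\geq (n-1)^2\,\Gamma(\phi)^2-o(z^n),
\end{equation}
\end{enumerate}
then $\phi\equiv\phi_0$ and $(N,\bg)$ is the anti-de Sitter spacetime.
\end{thm}

\begin{rmk}
The second case includes slowly decaying fields. Take $n=3$ and
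$U=(2+\cosh\sqrt2\phi)/3$, a truncation of $\mathcal N=8$ gauged supergravity,
with $W=\cosh(\phi/\sqrt2)$. Here $\phi=\alpha z+\beta z^2+\ldots$, and
(\ref{bc}) reads $\alpha\beta\geq 0$. Some such condition is needed, as
solitons with $\alpha\beta<0$ were found numerically by Hertog-Maeda \cite{HM}.
\end{rmk}

We begin by reducing the first case to the second. The idea of testing a
potential on very large spherical data is taken from Hertog-Horowitz-Maeda
\cite{HHM}.

\begin{lem}\label{pos}
If the vacuum has positive energy then there is a superpotential. Moreover
(\ref{dir}) implies (\ref{bc}) for every superpotential.
\end{lem}

\begin{prf}
Along a piecewise smooth path $\psi:[0,T]\to Y$ consider the linear equation
\begin{equation}\label{ode}
P'+\Big(n+\frac{|\psi'|^2}{n-1}\Big)P=nU(\psi).
\end{equation}
We claim that $P(T)\leq 1$ if $\psi(T)=\phi_0$ and
$P(0)\leq\max(U(\psi(0)),0)$.

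Suppose $P(T)>1$. If $P$ has a zero, then after its last zero there is a point
where $P'>0$, and hence $U>P>0$. We restart the path there. After raising
$P(0)$ we may therefore assume that $P(0)=U(\psi(0))$ and $P>0$. By
approximation we may also assume that $\psi$ is smooth and constant near its
endpoints. Put $\phi(r)=\psi(\log(r/R))$, extended by constants, and solve
(\ref{con}). Then $F=1+P(0)r^2$ for $r\leq R$. On $[R,Re^T]$ the function
$F-r^2P(\log(r/R))$ starts at $1$ and solves (\ref{con}) with $U$ replaced by
$0$, so it stays positive. Hence $F>0$ there, and for large $R$ we have
$F>1+r^2$ at $r=Re^T$. These data have $m<0$, which proves the claim.

Let $Q(p)$ be the supremum of the values $P(0)$ which give $P(T)\leq 1$ along
every path from $p$ to $\phi_0$. It is finite, $Q\geq\max(U,0)$ by the claim,
and the constant path shows that $Q(\phi_0)=1$. By concatenating paths we see
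that (\ref{ode}) preserves the inequality $P\leq Q(\psi)$. Apply this in both
directions to a short unit speed geodesic of length $\ell$ joining $p$ and
$p'$. It gives $Q(p')\geq e^{-C\ell}Q(p)-C\ell$ and the same with $p,p'$
exchanged, so $Q$ is locally Lipschitz. At a point where $Q$ is
differentiable, apply it to a path leaving with speed $v$ in the direction of
$-\nabla Q$. This gives
$$v|\nabla Q|\leq n(Q-U)+\frac{v^2Q}{n-1}\quad\text{for all } v>0,$$
that is $|\nabla Q|^2\leq\frac{4n}{n-1}Q(Q-U)$. Thus $W=\sqrt{\max(Q,1)}$ is
a superpotential.

Finally let $W$ be any superpotential and $p$ a critical point of $U$ with
$\Gamma(p)=0$. If $G$ is the supremum of $\Gamma$ on the ball of small radius
$r$ about $p$, then $|W-W(p)|\leq rG$ on this ball, so $G^2\leq C(rG+r^2)$.
Therefore
\begin{equation}\label{lin}
\Gamma\leq C\dist(\cdot,p)\quad\text{near } p.
\end{equation}
With $p=\phi_0$ this shows that (\ref{dir}) implies $\Gamma(\phi)^2=o(z^n)$.
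\end{prf}

\begin{rmk}
The mixed boundary conditions invariant under the anti-de Sitter group can be
treated in the same way. As in \cite{FHR}, such a condition is described by a
$C^2$ solution $W_0\geq 1$ of $U=W_0^2-\frac{n-1}{n}|\nabla W_0|^2$ with
$W_0(\phi_0)=1$, defined only near $\phi_0$. It gives
$|d\phi|^2=(n-1)^2|\nabla W_0|^2+o(z^n)$, and the mass of spherical data is
the limit of $\frac12r^{n-2}(1+r^2W_0^2-F)$. Let the paths above end at any
point $p$ near $\phi_0$ and continue them by $\psi'=-(n-1)\nabla\log W_0$,
along which $W_0^2$ solves (\ref{ode}). If this mass is nonnegative, the same
proof with $P(T)\leq W_0(p)^2$ in place of $P(T)\leq 1$ gives a superpotential
with $W\leq W_0$ near $\phi_0$. So (\ref{bc}) holds again.
\end{rmk}

From now on we assume (\ref{bc}). We next construct the function $w$. For
$x,y\in\bM$ let $d(x,y)$ be the least $T$ such that a future causal curve in
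$\R\times\bM$ joins $(0,x)$ to $(T,y)$. Since $\xi$ is timelike and the slices
are spacelike, $d$ is the distance of a Finsler metric on $\bM$, the Fermat
metric. It is smooth in $M$, is $C^3$ up to the boundary, and restricts to
$h_0$ there. Its geodesics are the projections of null geodesics. We set
$$w(t,y)=t-d(\del\bM,y).$$
For $x\in S^{n-1}$ let $\gamma_x$ be the future null geodesic which enters
$N$ at $(0,x)$ orthogonally to $\{0\}\times S^{n-1}$. We use the standard
facts on the distance from the boundary of a compact Finsler manifold
(see e.g.\ \cite{LN}):
\begin{itemize}
\item Each $\gamma_x$ lies in $\{w=0\}$ up to a cut point. The cut points
stay outside a fixed collar and project to a null set of $M$.
\item Before their cut points the $\gamma_x$ have no focal points. The
projections of these open segments are disjoint and cover the rest of $M$.
\end{itemize}
On these segments $L=\nabla w$ is tangent to $\gamma_x$ and points towards
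infinity. Let $s$ be an affine parameter with $L=\del/\del s$, and denote
$\del/\del s$ by a dot. Write the area element of the congruence as
$\rho^{n-1}dx$, where $dx$ is that of $h_0$. Then
\begin{equation}\label{ray}
\theta=(n-1)\frac{\dot\rho}{\rho},\qquad
\ddot\rho=-\frac{\rho}{n-1}\big(|\hat\chi|^2+|\dot\phi|^2\big).
\end{equation}
If the volume element of $\bg$ is $dt\,dv$, then $dv=\rho^{n-1}ds\,dx$ on $M$,
because $\bg(\xi,L)=1$.

\medskip
We need the expansions of these quantities at infinity. Put
$$V^2=-\bg(\xi,\xi),\qquad a=\del_zZ,\qquad b=a+Z\tan z=\sec z+o(z^{n-2}).$$
The Christoffel symbols of $\tg$ and $\tg_0$ differ by $O(z^{n-1})$. So along
$\gamma_x$ we have $t=z+O(z^{n+1})$, the position on the sphere is
$x+O(z^{n+1})$, and these estimates can be differentiated. By (\ref{asp}),
\begin{equation}\label{exp}
\begin{split}
V&=Z^{-1}\Big(1-\frac{\mu}{2}z^n+o(z^n)\Big),\\
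\rho&=Z^{-1}\cos z\,\Big(1+\frac{\mu}{2(n-1)}z^n+o(z^n)\Big).
\end{split}
\end{equation}
As $L$ is null and $\bg(\xi,L)=1$, we also have $\dot z=-ZV^{-1}(1+o(z^n))$.
Let $\nu$ be the outer unit normal of the level sets of $z$. Differentiating
(\ref{exp}) gives
\begin{equation}\label{dexp}
\begin{split}
h:=\frac{V\theta}{n-1}&=b-\frac{n\mu}{2(n-1)}z^n+o(z^n),\\
\frac{\nu(V)}{V}&=a+\frac{n\mu}{2}z^n+o(z^n).
\end{split}
\end{equation}
In particular $\dot\rho=\rho h/V=1+o(z^{n-2})$. By (\ref{ray}) it follows that
$\dot\rho\geq 1$ and $\theta>0$ on the whole segment.

The boundary condition enters through the Gauss equation of a level set of
$z$. Let $\Pi$ be its shape operator and $R_z$ its scalar curvature.
Tangential derivatives contribute $o(z^n)$ to $|d\phi|^2$, so by (\ref{f1})
$$(\tr\Pi)^2-\tr\Pi^2-R_z=n(n-1)U+|d\phi|^2+o(z^n).$$
From (\ref{asp}) we find
\begin{align*}
\Pi&=\mathrm{diag}(a,b,\ldots,b)-\frac n2z^n\tau^\sharp+o(z^n),\\
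R_z&=(n-1)(n-2)\tan^2z+o(z^n),
\end{align*}
and
\begin{equation}\label{tan}
b(b-a)=\tan^2z+o(z^n)=\rho^{-2}+o(z^n).
\end{equation}
Since $\tau$ is trace-free and $a,b\to 1$, the left side of the Gauss equation
equals $n(n-1)ab+o(z^n)$. Thus (\ref{bc}) says precisely that
\begin{equation}\label{ab}
W^2\leq ab+o(z^n).
\end{equation}
Combining this with (\ref{dexp}) we arrive at
\begin{equation}\label{flux}
\frac{W^2}{h}-\frac{\nu(V)}{V}\leq-\frac{n(n-2)}{2(n-1)}\,\mu z^n+o(z^n).
\end{equation}

Along each segment put $I=(n-1)W^2\rho^{n-1}/\theta=W^2\rho^n/\dot\rho$. The
computation leading to (\ref{id}) reads
\begin{equation}\label{dI}
\dot I=(nU+\E)\rho^{n-1}\quad\text{for almost every } s.
\end{equation}
Since $\dot\rho$ is monotone, $I$ has a limit $I_0(x)\geq 0$ at the cut point.
We can now bound the mass from above.

\begin{lem}\label{neg}
A soliton satisfying (\ref{bc}) has
$$\int_M\E\,dv+\int_{S^{n-1}}I_0\,dx\leq
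-\frac{n(n-2)}{2(n-1)}\int_{S^{n-1}}\mu\,dx.$$
\end{lem}

\begin{prf}
For small $\e$ let $M^\e=M\setminus\{z<\e\}$ and $S_\e=\{w=0,\ z=\e\}$.
Integrating (\ref{dI}) gives
$$\int_{S_\e}\frac{VW^2}{h}\,dA
=\int_{M^\e}(nU+\E)\,dv+\int_{S^{n-1}}I_0\,dx.$$
Let $e$ be the future unit normal of $S_\e$ in $\{z=\e\}$. We have
$\Ric(\xi,\cdot)=-nU\,\bg(\xi,\cdot)$, so the Komar formula, applied to any
smooth section of $\R\times M^\e$ bounded by $S_\e$, gives
$$\int_{S_\e}\bg(D_e\xi,\nu)\,dA=\int_{M^\e}nU\,dv.$$
The component of $\xi/V$ tangent to $S_\e$ is $O(z^n)$, and
$\bg(D_v\xi,\nu)=O(z^{n-1})$ for unit vectors $v$ tangent to $S_\e$. As
$D_\xi\xi=V\nabla V$, we get $\bg(D_e\xi,\nu)=\nu(V)+o(z^{n-1})$. Now subtract
the two formulas, use (\ref{flux}) and $V\,dA=\e^{-n}(1+o(1))dx$, and let
$\e\to 0$.
\end{prf}

For the opposite bound we use the time delay of light rays instead of spinors,
which avoids a spin assumption. The idea goes back to Penrose, Sorkin and
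Woolgar (see \cite{Woo, PSW}), and it was combined with the following null
splitting theorem by Galloway-Surya-Woolgar \cite{GSW}. A {\em null line} is
an inextendible achronal null geodesic.

\begin{thm}\cite[Theorem IV.1 and its proof]{Gal}\label{split}
Let $\eta$ be a null line in a null geodesically complete spacetime in which
$\Ric(k,k)\geq 0$ for all null vectors $k$. Then the components of
$\del I^+(\eta)$ and $\del I^-(\eta)$ that contain $\eta$ coincide, and they
form a smooth totally geodesic null hypersurface.
\end{thm}

A soliton satisfies the curvature condition by (\ref{f1}). It is also null
geodesically complete. Indeed, a null geodesic $\gamma$ moves with speed
$|\bg(\xi,\dot\gamma)|/V$ in the complete Riemannian metric of the orbit space
$M$, and this speed is bounded.

\begin{lem}\label{delay}
Every soliton has $\int_{S^{n-1}}\mu\,dx\geq 0$.
\end{lem}

\begin{prf}
Suppose not. The average of $\tau(\del_t+v,\del_t+v)$ over the unit vectors
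$v$ at a point of $S^{n-1}$ is $\frac{n}{n-1}\mu$. The geodesic flow preserves
the Liouville measure, so some unit speed great circle $c$ has
$$J=\int_0^\pi\tau(\del_t+c',\del_t+c')\sin^n\lambda\;d\lambda<0.$$
The spatial part of $\tg_0$ is a hemisphere. Rotate $c|_{[0,\pi]}$ into it by
a small angle $\e$, keeping the endpoints fixed. On the new curve
$\sin z=\sin\e\sin\lambda$, so by (\ref{asp}) its Fermat length is
$\pi+\frac12J\e^n+o(\e^n)<\pi$. Hence a minimizing curve from $c(0)$ to
$c(\pi)$ does not stay in the boundary. Take a component of its intersection
with $M$. This runs from a boundary point $x_1$ to a boundary point $x_2$ with
$T=d(x_1,x_2)<\pi$. Being minimizing, it lifts to a null line $\eta$ of $N$
going from $(0,x_1)$ to $(T,x_2)$.

The sets $\del I^+(\eta)$ and $\del I^-(\eta)$ are the connected graphs
$t=d(x_1,y)$ and $t=T-d(y,x_2)$. By Theorem \ref{split},
\begin{equation}\label{all}
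d(x_1,y)+d(y,x_2)=T\quad\text{for all } y\in M.
\end{equation}
Now consider a geodesic leaving $x_1$ at a small angle $\e$ to the boundary,
parametrized by $t$. By (\ref{asp}) it satisfies $z''=-(1+o(1))z$ as
$\e\to 0$. Since $T<\pi$, it stays in $M$ for $0<t\leq T$. A short initial
piece of it is minimizing, and by (\ref{all}) this piece extends to a
minimizing curve which reaches $x_2$ at time $T$. Minimizing curves have no
corners in $M$, so the extension is the geodesic itself. This is impossible,
as $x_2\notin M$.
\end{prf}

\noindent
{\em Proof of Theorem \ref{main}:}
By Lemmas \ref{pos}, \ref{neg} and \ref{delay} we have $\int\mu\,dx=0$. Also,
for almost every $x$ we have $I_0(x)=0$ and $\dot I=nU\rho^{n-1}$ along
$\gamma_x$. As $W\geq 1$, the condition $I_0(x)=0$ forces the cut point to be
a focal point. Both conclusions extend to every $x$. For the second this
follows from its integrated form by continuity. For the first, a limit of such
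cut points is a focal point up to which $\gamma_x$ minimizes, so it is the cut
point of $\gamma_x$.

Hence $\rho$ decreases from $\infty$ to $0$ along every segment, and
$(w,\rho,x)$ are coordinates on an open dense subset
$N_0\cong\R\times(0,\infty)\times S^{n-1}$ of $N$, with $\xi=\del_w$. Equality
in (\ref{sq}) gives
$$\hat\chi=0,\qquad W|\dot\phi|=\theta\Gamma,\qquad
\dot W=-\Gamma|\dot\phi|=-W|\dot\phi|^2/\theta .$$
Comparing with (\ref{ray}) we see that $W/\dot\rho$ is constant along the
segments. So $W=\dot\rho$ is smooth on $N_0$, and $W=1+o(z^{n-2})$. The
inequality $-dW(v)\leq\Gamma|d\phi(v)|$ is an equality at $v=L$.
Differentiating it there we obtain
\begin{equation}\label{bps}
\langle\dot\phi,d\phi\rangle=-\theta\,d\log W.
\end{equation}
This also holds where $\dot\phi=0$, since there $\Gamma=0$ and so $dW=0$.

Put $B=-\log W$. As the shear vanishes, the metric on $N_0$ has the form
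$$\bg=-e^BF\,dw^2+2e^Bdw\,d\rho+\rho^2h_0(dx+X\,dw,\;dx+X\,dw),$$
where the function $F$ and the vector field $X$ on $S^{n-1}$ depend on
$(\rho,x)$. Note that $F=W(V^2+\rho^2|X|^2)$ and $\rho^2X_i=\bg(\xi,\del_i)$.
Equation (\ref{ray}) is now a linear equation for $\rho$ whose coefficient is
smooth across the cut point. As $\dot\rho\geq 1$, the map from the coordinates
to $N$ extends smoothly to $\rho=0$. Hence so do $B$ and $\rho^2X$.

We use a prime for $\del/\del\rho$, and $D$, $\Delta$, $\dv$ for the operators
of $h_0$. Two components of the Ricci tensor of such a metric are given by the
Bondi-Sachs hypersurface equations (cf.\ \cite{TKS}):
\begin{align}
2\Ric_{\rho i}&=\rho^{1-n}\big(\rho^{n+1}e^{-B}X_i'\big)'-D_iB'
+\frac{n-1}{\rho}D_iB, \label{b1}\\
h_0^{ij}\Ric_{ij}&=(n-1)(n-2)-\Delta B-\tfrac12|DB|^2
-\tfrac12\rho^4e^{-2B}|X'|^2 \notag\\
&\quad+e^{-B}\Big[\dv\big(\rho^2X'+2(n-1)\rho X\big)
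-(n-1)\rho^{3-n}(\rho^{n-2}F)'\Big]. \label{b2}
\end{align}
By (\ref{f1}) and (\ref{bps}), $\Ric_{\rho i}=\frac{n-1}{\rho}D_iB$. So
(\ref{b1}) says that $\rho^{n-1}(\rho^2e^{-B}X'-DB)$ is independent of $\rho$.
It tends to zero as $\rho\to 0$, and therefore
$$\rho^2X'=D(e^B).$$
It follows that $\rho X$ and $F$ are bounded near $\rho=0$. It also follows
that the terms $\Delta B$, $|DB|^2$, $|X'|^2$ and $\dv(\rho^2X')$ in
(\ref{b2}) cancel.

The left side of (\ref{b2}) is $|D\phi|^2-n(n-1)\rho^2U$, and (\ref{dI})
becomes $(W\rho^n)'=nU\rho^{n-1}/W$. Thus the function
$$m=\rho^{n-2}(1+W\rho^2-F)$$
vanishes at $\rho=0$ and satisfies
\begin{equation}\label{dm}
m'=\rho^{n-3}\Big[(n-2)\Big(1-\frac1W\Big)+\frac{|D\phi|^2}{(n-1)W}\Big]
-2\rho^{n-2}\dv X.
\end{equation}
At infinity (\ref{exp}) and (\ref{tan}) give
$V^2=\rho^2+1-\frac{n}{n-1}\mu\rho^{2-n}+o(\rho^{2-n})$. On a surface of
constant $w$ and $\rho$ the derivatives $\del_iz$ and $\del_it$ are
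$o(z^{n-1})$, so $X=o(z^{n-1})$. Hence $m\to\frac{n}{n-1}\mu$. Integrating
(\ref{dm}) we obtain
$$\int_0^\infty\!\!\int_{S^{n-1}}\rho^{n-3}
\Big[(n-2)\Big(1-\frac1W\Big)+\frac{|D\phi|^2}{(n-1)W}\Big]dx\,d\rho
=\frac{n}{n-1}\int_{S^{n-1}}\mu\,dx=0.$$
Therefore $W\equiv 1$. This gives in turn $\dot\phi=0$, $\phi\equiv\phi_0$,
$X=0$ and $F=1+\rho^2$.

So $N_0$ is the anti-de Sitter spacetime with its central geodesic removed.
The spheres of constant $\rho$ shrink to a point in the orbit space as
$\rho\to 0$, so $N\setminus N_0$ is a single orbit and $M$ is the hyperbolic
space. By continuity $\xi$ is hypersurface orthogonal and $V^2=1+\rho^2$
everywhere. Hence $N$ is the anti-de Sitter spacetime.
\hfill $\square$ \\

\begin{center}
\rule{8cm}{0.4pt}
\end{center}
\medskip

We now turn to black holes, in the symmetric setting of Hertog's conjecture.
Let $h_k$ be the round metric on $S^{n-1}$ if $k=1$ and a flat metric if
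$k=0$. We consider solutions
\begin{equation}\label{bh}
\bg=-f(s)dt^2+f(s)^{-1}ds^2+\rho(s)^2h_k,\qquad \phi=\phi(s),\qquad s>s_0,
\end{equation}
with $f>0$ and a regular horizon. This means that $f$, $\phi$ and $\rho>0$ are
smooth up to $s_0$ and $f(s_0)=0$. At infinity we assume (\ref{asp}), with $z$
a function of $s$. For $k=0$ we replace $h_0$, $\sin z$ and $\cos z$ by $h_k$,
$z$ and $1$. Then (\ref{exp})--(\ref{flux}) hold with $b=a$ in place of
(\ref{tan}).

The case $k=0$ is of interest in holography, where a hairy solution describes a
conformal field theory that is ordered at all temperatures. Such solutions
exist for many potentials, but Buchel \cite{Buc} points out that none is known
when there is a superpotential.

\begin{thm}\label{nohair}
Let $(\bg,\phi)$ be a black hole of the form (\ref{bh}) with $k=0$ or $1$ and
$n\geq 3$. If either
\begin{enumerate}
\item the vacuum has positive energy and $\phi$ satisfies the Dirichlet
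condition (\ref{dir}), or
\item there is a superpotential for which (\ref{bc}) holds,
\end{enumerate}
then $\phi\equiv\phi_0$ and $\bg$ is a spherical or planar
Schwarzschild-anti-de Sitter metric.
\end{thm}

\begin{prf}
By Lemma \ref{pos} we may assume the second case. The coordinate $s$ is an
affine parameter on radial light rays, normalized as before. So (\ref{ray})
and (\ref{dI}) hold with $\hat\chi=0$, and $\dot\rho\geq 1$. The time and
tangential components of (\ref{f1}) are
\begin{equation}\label{ee}
\begin{split}
(\rho^{n-1}\dot f)\dot{}&=2nU\rho^{n-1},\\
(\rho^{n-2}f\dot\rho)\dot{}&=(n-2)k\rho^{n-3}+nU\rho^{n-1}.
\end{split}
\end{equation}
Define
$$m_1=I+\frac{k\rho^{n-2}}{\dot\rho}-\rho^{n-2}f\dot\rho,\qquad
m_2=\frac{\rho^{n-1}\dot f-2I}{n-2}.$$
Here $m_2$ is a negative multiple of the flux of the vector field in
(\ref{id}), and $m_1$ takes the place of the positive mass theorem. By
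(\ref{dI}) and (\ref{ee}),
$$\dot m_1=\E\rho^{n-1}-\frac{k\rho^{n-2}\ddot\rho}{\dot\rho^2}\geq 0,\qquad
\dot m_2=-\frac{2\E\rho^{n-1}}{n-2}\leq 0.$$
At infinity we use $f=V^2$ and (\ref{dexp})--(\ref{flux}) to get
\begin{align*}
m_1&=\frac{\rho^n}{\dot\rho}\Big(W^2+\frac{k}{\rho^2}-h^2\Big)
\leq\frac{\rho^n}{\dot\rho}(b^2-h^2)+o(1)=\frac{n\mu}{n-1}+o(1),\\
m_2&=\frac{2V\rho^{n-1}}{n-2}\Big(\frac{\nu(V)}{V}-\frac{W^2}{h}\Big)
\geq\frac{n\mu}{n-1}+o(1).
\end{align*}
So the nondecreasing function $m_1-m_2$ is nowhere positive. At the horizon
the second equation in (\ref{ee}) gives
$\rho^{n-1}\dot f\dot\rho=(n-2)k\rho^{n-2}+nU\rho^n$, and hence
$$m_1-m_2=\frac{n(W^2-U)\rho^n}{(n-2)\dot\rho}\geq 0\quad\text{at } s=s_0.$$
Therefore $\E=0$, and $\Gamma(p)=0$ at $p=\phi(s_0)$.

By (\ref{sq}) we have $|\dot\phi|=\theta\Gamma/W$, so $\dot\phi(s_0)=0$. At the
horizon (\ref{f2}) reads $\dot f\dot\phi=-\frac12n(n-1)\nabla U$, so $p$ is a
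critical point of $U$. Now (\ref{lin}) gives $|\dot\phi|\leq C\dist(\phi,p)$
as long as $\phi$ is near $p$, and $\phi$ is constant by Gronwall's
inequality. Thus $\phi\equiv\phi_0$ and $\dot\rho=1$. Finally $m_1$ is
constant, so $f=k+\rho^2-m_1\rho^{2-n}$.
\end{prf}

Together with the remark after Lemma \ref{pos}, this proves Hertog's
conjecture for anti-de Sitter vacua. We have not treated its asymptotically
flat case. The monotonicity of $m_1$ uses the symmetry of (\ref{bh}), and we
do not know whether Theorem \ref{nohair}, like Theorem \ref{main}, holds
without symmetry.

\end{document}
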